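\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ochi}{\overline{\chi}}

\title{Generalized orbifold Euler characteristics for dual invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

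\begin{abstract}
W.~Ebeling and S.~M.~Gusein-Zade proved that the reduced orbifold Euler characteristics of the Milnor fibres of Berglund--H\"ubsch--Henningson dual pairs agree up to sign. We allow symmetry groups which contain permutations of the variables, subject to the parity condition, and determine all rational-valued additive topological invariants of orbifolds with this property. For non-degenerate polynomials they form an explicit infinite-dimensional space. If degenerate polynomials are admitted, only the multiples of the orbifold Euler characteristic remain. We also give both lists for any prescribed set of prime divisors of the determinant. They then contain Euler characteristics of all higher orders at the other primes.
\end{abstract}

\section*{Introduction}
P.~Berglund and T.~H\"ubsch \cite{BH1} attached to an invertible polynomial $f$ a second one, $\wf$, by transposing its matrix of exponents. In \cite{BH2}, this was extended to a duality between pairs $(f,G)$ and $(\wf,\wG)$, where $G$ and $\wG$ are groups of diagonal symmetries. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG-MMJ} proved that, for every invertible polynomial in $n$ variables, degenerate or not, the reduced orbifold Euler characteristics of the Milnor fibres satisfy
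\begin{equation}\label{eq:EG}
\ochi(V_{\wf},\wG)=(-1)^n\,\ochi(V_f,G).
\end{equation}
Versions for zeta functions and E-functions were obtained in \cite{EG-PEMS,EGT}.

In \cite{EG-IMRN}, following a suggestion of A.~Takahashi, the duality was extended to groups $G\rtimes S$, where $S$ is a group of permutations of the variables satisfying a parity condition. For non-degenerate $f$, the analogue of (\ref{eq:EG}) was proved for loops in \cite{EG-PAMQ}, for cyclic $S$ in \cite{EG-SIGMA}, and for groups $S$ whose non-unit elements have cyclic centralizers in \cite{EG-levels}, where the general case is stated as a conjecture. See also \cite{CJMPW}.

The orbifold Euler characteristic is only one of many additive invariants of orbifolds. Others are the Euler characteristics of higher orders \cite{AS,BF}, their $p$-primary versions \cite{HKR,Tamanoi}, and the Euler characteristics attached to an arbitrary finitely generated group $\Pi$ \cite{Tamanoi,FS}. All of them are specializations of the universal Euler characteristic of \cite{GLM}, and so they correspond to functions $\varphi$ on the set of isomorphism classes of finite groups.

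Here we find all rational-valued functions $\varphi$ for which the analogue of (\ref{eq:EG}) holds for the groups $G\rtimes S$. We fix a set $\pi$ of primes and consider the polynomials whose determinant has only prime divisors from $\pi$. For non-degenerate polynomials, with the groups considered in \cite{EG-IMRN}, the symmetry holds if and only if $\varphi$ behaves on semidirect products like the number of irreducible characters. We parametrize all such functions (Theorem~\ref{thm:matched}). They form an infinite-dimensional space even if $\pi$ consists of all primes. The Euler characteristic attached to a profinite group $\Pi$ is symmetric if and only if $\Pi$ is an extension of $\prod_{\ell\in\pi}\ZZ_\ell^2$ by a group of order prime to $\pi$. In this case it is symmetric for degenerate polynomials too (Theorem~\ref{thm:Pi}). For the class of all invertible polynomials there are essentially no other solutions (Theorem~\ref{thm:all}).

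The orbifold Euler characteristic is the case $\Pi=\widehat{\ZZ}^2$, so that (\ref{eq:EG}) and its non-abelian analogue are special cases. For trivial $S$ all the solutions reduce to multiples of it, and thus the new symmetries are non-abelian ones. Theorem~\ref{thm:all} has two consequences. First, mirror symmetry for all invertible polynomials characterizes the orbifold Euler characteristic. Second, mirror symmetry of the invariant which counts characters of defect zero is equivalent to Alperin's weight conjecture.

\section{Invertible polynomials}
Let $I_0$ and $J_0$ be sets with $n$ elements and let $E=(E_{ji})_{j\in J_0,\,i\in I_0}$ be a matrix with non-negative integer entries and $\det E\neq0$. The corresponding {\em invertible polynomial} and its {\em transpose} are
$$
f=\sum_{j\in J_0}m_j,\quad m_j=\prod_{i\in I_0}x_i^{E_{ji}},\qquad\quad
\wf=\sum_{i\in I_0}\prod_{j\in J_0}y_j^{E_{ji}}.
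$$
Both are quasihomogeneous with rational weights, which we do not require to be positive. The polynomial $f$ is {\em non-degenerate} if it has an isolated critical point at the origin. Its Milnor fibre is $V_f=f^{-1}(1)$.

We use $E$ to regard $\ZZ^{I_0}$ as a sublattice of $\ZZ^{J_0}$. The group $G_f$ of diagonal symmetries of $f$ is the kernel of the isogeny $(m_j):(\CC^*)^{I_0}\to(\CC^*)^{J_0}$, that is, $G_f=\ZZ^{J_0}/\ZZ^{I_0}$. A subgroup $G\subset G_f$ has the form $N/\ZZ^{I_0}$ for a lattice $N$ with
$$
\ZZ^{I_0}\subset N\subset\ZZ^{J_0},
$$
and $(\CC^*)^{I_0}/G=N\otimes\CC^*$. The dual lattices $\ZZ^{J_0}\subset N^\vee\subset\ZZ^{I_0}$ define the {\em dual subgroup} $\wG=N^\vee/\ZZ^{J_0}\subset G_{\wf}$. We write $A^*$ for the group of characters of a finite abelian group $A$. Then $G_{\wf}=G_f^*$, and $\wG$ is the annihilator of $G$.

Let $S$ be a group of permutations of the variables which preserves $f$ and $G$. It permutes the monomials, that is, the set $J_0$, and it preserves $\wf$ and $\wG$. The pair $(\wf,\wG\rtimes S)$ is called {\em dual} to $(f,G\rtimes S)$. Since $E$ is $S$-equivariant, a subgroup $T\subset S$ has the same number $n_T$ of orbits on $I_0$ and on $J_0$. The {\em parity condition} of \cite{EG-IMRN} requires $n_T\equiv n\bmod 2$ for all $T\subset S$.

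From now on $\pi$ is a non-empty set of primes and $\pi'$ is its complement. A $\pi$-number is a positive integer whose prime divisors lie in $\pi$.

\begin{definition}
A {\em $\pi$-pair} is a pair $(f,G\rtimes S)$ such that $S$ satisfies the parity condition and $|\det E|$ is a $\pi$-number. It is {\em matched} if there is an $S$-equivariant bijection $J_0\to I_0$ which sends each monomial to a variable occurring in it.
\end{definition}

A non-degenerate invertible polynomial is a sum of chains and loops. The groups $S$ considered in \cite{EG-IMRN} permute these summands and rotate the loops. All such pairs are matched, by $x_i^{p_i}x_{i+1}\mapsto x_i$ and $x_i^{p_i}\mapsto x_i$.

\section{Reduced generalized Euler characteristics}
Let $\varphi$ be a $\QQ$-valued function on the set of isomorphism classes of finite groups. Let a finite group $\Gamma$ act on a complex quasi-projective variety $X$. For a conjugacy class $[K]$ of subgroups of $\Gamma$, let $X^{([K])}$ be the set of points with isotropy group in $[K]$. Put
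$$
\chi_\varphi(X,\Gamma)=\sum_{[K]}\chi(X^{([K])}/\Gamma)\,\varphi(K),\qquad
\ochi_\varphi(X,\Gamma)=\chi_\varphi(X,\Gamma)-\varphi(\Gamma).
$$
By \cite[Theorem~1]{GLM}, every additive topological invariant of orbifolds with values in $\QQ$ is of the form $\chi_\varphi$. The number $\chi_\varphi(X,\Gamma)$ depends only on the orbit space and the isotropy groups. In particular, it does not change if one divides $X$ and $\Gamma$ by a normal subgroup which acts freely.

The {\em M\"obius transform} $w=w_\varphi$ of $\varphi$ is defined by $|\Gamma|\,\varphi(\Gamma)=\sum_{H\subset\Gamma}w(H)$, where the sum runs over all subgroups. Decomposing $X$ according to the isotropy groups, one gets
\begin{equation}\label{eq:w}
\chi_\varphi(X,\Gamma)=\frac1{|\Gamma|}\sum_{H\subset\Gamma}w(H)\,\chi(X^H).
\end{equation}

For a finitely generated profinite group $\Pi$, let $\varphi_\Pi(\Gamma)=|\Hom(\Pi,\Gamma)|/|\Gamma|$, where homomorphisms are continuous. The corresponding invariant is
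$$
\chi_\Pi(X,\Gamma)=\frac1{|\Gamma|}\sum_{\rho:\Pi\to\Gamma}\chi(X^{\rho(\Pi)}).
$$
For $\Pi=\widehat{\ZZ}^{k+1}$ this is the Euler characteristic of order $k$. For $k=1$ it is the orbifold Euler characteristic, and $\varphi_\Pi(\Gamma)$ is the number of irreducible characters of $\Gamma$.

\begin{definition}
The function $\varphi$ is {\em mirror symmetric} for the pair $(f,G\rtimes S)$ if
$$
\ochi_\varphi(V_{\wf},\wG\rtimes S)=(-1)^n\,\ochi_\varphi(V_f,G\rtimes S).
$$
\end{definition}

\section{Fixed point sets in the Milnor fibre}\label{sec:fixed}
As in \cite{EG-MMJ,EG-IMRN}, we intersect $V_f$ with the coordinate tori $(\CC^*)^{\overline I}\subset\CC^{I_0}$, where $\overline I=I_0\setminus I$ and $I$ is the set of vanishing coordinates. A {\em block} is a pair of subsets $I\subset I_0$, $J\subset J_0$ such that $E_{ji}=0$ for $j\in J$, $i\in I$. It defines the group
$$
D=D_{I,J}=\{x\in(\CC^*)^{\overline I}: m_j(x)=1\mbox{ for }j\in J\},
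$$
on which $G_f$ acts by translations. The pair $(J,I)$ is a block for $\wf$. We denote the corresponding group by $\widetilde D=\widetilde D_{J,I}$.

For a block, $E$ induces a surjection $\QQ^{\overline I}\to\QQ^J$. If the block is invariant under $T\subset S$, it follows that $|I/T|+|J/T|\le n_T$. We call it {\em $T$-essential} if equality holds. A $T$-essential block is therefore maximal among the $T$-invariant ones. A block is {\em full} if $|I|+|J|=n$.

\begin{proposition}\label{prop:fixed}
Let $H$ be a subgroup of $G\rtimes S$ and let $T$ be its image in $S$. Then
$$
\chi(V_f^H)-1=-\sum_{(I,J)}(-1)^{|J/T|}\,|D_{I,J}^H|,
$$
where the sum runs over the $T$-essential blocks. For these the sets $D_{I,J}^H$ are finite.
\end{proposition}

\begin{proof}
Only the tori with $T$-invariant $I$ contain fixed points. For such an $I$, let $J$ be the set of all monomials which contain no variable from $I$. They define a surjective homomorphism of connected tori $((\CC^*)^{\overline I})^T\to((\CC^*)^J)^T$. Its kernel $D^T$ has dimension $n_T-|I/T|-|J/T|$. The set $((\CC^*)^{\overline I})^H$ is either empty or a coset of the first torus, and the monomials map it to the second one. Hence $V_f^H\cap(\CC^*)^{\overline I}$ is fibred, with fibre $D^H$, over
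$$
\Bigl\{y\in((\CC^*)^J)^T:\sum_{j\in J}y_j=1\Bigr\}.
$$
The base is empty for $J=\emptyset$ and has Euler characteristic $(-1)^{|J/T|-1}$ otherwise. The fibre is empty or a coset of $D^T$. So it is finite if the block is $T$-essential, and it has Euler characteristic zero if not. By maximality, every $T$-essential block with $J\ne\emptyset$ occurs in this way. The remaining one, $(I_0,\emptyset)$, gives the term $-1$.
\end{proof}

For a $T$-invariant block put
$$
\delta_T(I,J)=\chi_\varphi(D_{I,J},G\rtimes T)-\chi_\varphi(\widetilde D_{J,I},\wG\rtimes T).
$$
Let $\nu$ be the M\"obius function of the lattice of subgroups of $S$. By (\ref{eq:w}), the sum of $w(H)\chi(D^H)/|G|$ over the subgroups $H$ with image $T$ is equal to $\sum_{T'\subset T}\nu(T',T)\,|T'|\,\chi_\varphi(D,G\rtimes T')$. For a $T$-essential block the parity condition gives $(-1)^{|I/T|}=(-1)^n(-1)^{|J/T|}$. Thus Proposition~\ref{prop:fixed}, applied to a $\pi$-pair and to its dual, yields
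\begin{multline}\label{eq:defect}
(-1)^n\ochi_\varphi(V_{\wf},\wG\rtimes S)-\ochi_\varphi(V_f,G\rtimes S)\\
=\frac1{|S|}\sum_{T\subset S}\ \sum_{(I,J)\ T\text{-essential}}(-1)^{|J/T|}\sum_{T'\subset T}\nu(T',T)\,|T'|\,\delta_{T'}(I,J).
\end{multline}

We need two descriptions of the terms. The first one applies to every $T$-invariant block. Consider the complex of lattices
$$
L=[\,\ZZ^I\to N\to\ZZ^J\,]
$$
in degrees $-1,0,1$. For the dual pair one gets the dual complex $L^\vee$. Each of the groups $(\CC^*)^I$ and $G$ acts freely on $\widehat D=(\CC^*)^I\times D\subset(\CC^*)^{I_0}$. The quotients are $D$ and $D'=\ker(N\otimes\CC^*\to(\CC^*)^J)$ respectively. This has the following consequences.
\begin{itemize}
\item[(a)] The action of $G\rtimes T$ on $D$ has the same orbit space and the same isotropy groups as the action of $(\CC^*)^I\rtimes T$ on $D'$.
\item[(b)] The complex of $T$-modules $[G\to D]$, in degrees $-1,0$, is quasi-isomorphic to $L\otimes\CC^*$. Indeed, $[G\times(\CC^*)^I\to\widehat D]$ maps quasi-isomorphically to both.
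\end{itemize}

The second description applies to full blocks. For a homomorphism $u:A\to B$ of finite $T$-modules, let $A$ act on $B$ by translations through $u$, and put
$$
\varphi_T(u)=\chi_\varphi(B,A\rtimes T),\qquad \delta_T(u)=\varphi_T(u)-\varphi_T(u^*),
$$
where $u^*:B^*\to A^*$ is the dual homomorphism. For a full block, the matrix $E$ is block triangular with square diagonal blocks. So $G_f$ acts transitively on $D$, and $D=G_f/K$ with $K=G_f\cap(\CC^*)^I$. By \cite[Lemma~1]{EG-BLMS}, one has $\widetilde D=G_f^*/\widetilde K$, where $\widetilde K$ is the annihilator of $K$. Dividing by freely acting subgroups, we get
$$
\varphi_T(\wG\to G_f^*/\widetilde K)=\varphi_T(\wG\times\widetilde K\to G_f^*)=\varphi_T(\widetilde K\to G_f^*/\wG).
$$
The last homomorphism is dual to $G\to G_f/K$. Therefore
\begin{equation}\label{eq:full}
\delta_T(I,J)=\delta_T(G\to G_f/K)\quad\mbox{for a full block.}
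\end{equation}

\begin{example}
An essential block need not be full. Let $f=x_1\cdots x_7+x_0(x_1+\dots+x_7)$, let $G$ be trivial, and let $S=\ZZ/7\rtimes\ZZ/3$ permute $x_1,\dots,x_7$. The variable $x_0$ and the monomial $x_1\cdots x_7$ form an $S$-essential block. Here $D$ is the maximal torus of ${\rm SL}_7$ and $\widetilde D/\wG$ is that of ${\rm PGL}_7$. The group $S$ has seven fixed points on the first torus and one on the second.
\end{example}

\section{Generalized Euler characteristics for non-degenerate polynomials}

\begin{definition}
The function $\varphi$ satisfies the {\em little group rule} if
\begin{equation}\label{eq:little}
\varphi(A\rtimes T)=\sum_{[\alpha]\in A^*/T}\varphi(T_\alpha)
\end{equation}
for every finite group $T$ acting on a finite abelian $\pi$-group $A$. Here $T_\alpha$ is the isotropy group of $\alpha$.
\end{definition}

The rule says that $\delta_T(A\to0)=0$. For the number of irreducible characters it is the classical method of Wigner and Mackey.

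To describe all solutions of (\ref{eq:little}), let $\mu$ be the group of roots of unity whose order is a $\pi$-number. A {\em twisted group} is a group $\hH$ which contains $\mu$ as a central subgroup of finite index. Isomorphisms of twisted groups have to preserve $\mu$, but need not fix it pointwise. Let $A\supset\mu$ be an abelian normal $\pi$-subgroup of $\hH$. Since $\mu$ is divisible, it has complements $C$ in $A$, and $\Hom(A/\mu,\mu)$ permutes them simply transitively. Let $\hH_C$ be the normalizer of $C$. In the free abelian group on the isomorphism classes of twisted groups put
$$
\red_A\hH=\sum_{[C]}\,[\hH_C/C],
$$
where the sum runs over the conjugacy classes of complements. This operation is transitive: if $A\subset A'$, then $\red_{A'}\hH=\sum_{[C]}\red_{A'/C}(\hH_C/C)$. We call $\hH$ {\em reduced} if $A=\mu$ is the only subgroup of this kind.

The next statement is a version of the uniqueness of linear limits of characters, due to E.~Dade and M.~Loukaki \cite{DL}.

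\begin{lemma}\label{lem:core}
There is a unique way to assign to each twisted group $\hH$ a sum $\core(\hH)$ of classes of reduced twisted groups so that $\core(\hH)=[\hH]$ for reduced $\hH$ and, after linear extension, $\core(\red_A\hH)=\core(\hH)$ for all $A$.
\end{lemma}

\begin{proof}
By induction on $|\hH/\mu|$, we have to show that $c_A=\core(\red_A\hH)$ is the same for all $A\ne\mu$. By transitivity, $c_A=c_{A'}$ for $A\subset A'$. So it suffices to compare $c_A$ and $c_B$ when $A/\mu$ and $B/\mu$ are distinct minimal normal subgroups of $\hH/\mu$. Then $[A,B]\subset\mu$. If $[A,B]=1$, one has $c_A=c_{AB}=c_B$.

Otherwise the commutator pairing $A/\mu\times B/\mu\to\mu$ is perfect, by minimality. Hence $A/\mu$ permutes the complements in $B$ simply transitively, and vice versa. Choose complements $C\subset A$ and $C'\subset B$ and put $M=\hH_C\cap\hH_{C'}$. Then $\hH_C=C\rtimes M$ and $\hH_{C'}=C'\rtimes M$. Therefore $\red_A\hH=[M]=\red_B\hH$.
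\end{proof}

We shall use the following {\em averaging principle} several times. Call a $\QQ$-valued function $\theta$ on an abelian torsion group {\em cyclic} if $\theta(x)$ depends only on the subgroup $\langle x\rangle$. Let $\theta^{\rm av}(x)$ be the mean value of $\theta$ on $\langle x\rangle$. Then $\theta\mapsto\theta^{\rm av}$ is a linear bijection of the space of cyclic functions onto itself. This follows by induction on the order of $x$.

For the orbifold Euler characteristic and injective $u$, the following lemma is essentially contained in \cite{EG-PAMQ}.

\begin{lemma}\label{lem:Heis}
If $\varphi$ satisfies the little group rule, then $\delta_T(u)=0$ for every homomorphism $u:A\to B$ of $T$-modules which are finite $\pi$-groups.
\end{lemma}

\begin{proof}
Let the $\pi$-number $m$ annihilate $A$ and $B$. We regard characters as homomorphisms to $\ZZ/m$. Consider the Heisenberg group $Q=\ZZ/m\times B^*\times A$ with the product
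$$
(z,\beta,a)(z',\beta',a')=(z+z'+\beta'(ua),\,\beta+\beta',\,a+a').
$$
One has
$$
Q\rtimes T=(\ZZ/m\times B^*)\rtimes(A\rtimes T)=(\ZZ/m\times A)\rtimes(B^*\rtimes T).
$$
The characters of $\ZZ/m\times B^*$ are the pairs $(k,b)\in\ZZ/m\times B$, and $a\in A$ sends $(k,b)$ to $(k,b-k\,ua)$. The characters of $\ZZ/m\times A$ are the pairs $(k,\alpha)$, and $\beta\in B^*$ sends $(k,\alpha)$ to $(k,\alpha+k\,u^*\beta)$. Applying (\ref{eq:little}) to both decompositions, we get
$$
\sum_{k\in\ZZ/m}\varphi_T(ku)=\varphi(Q\rtimes T)=\sum_{k\in\ZZ/m}\varphi_T(ku^*).
$$
The function $\delta_T$ on $\Hom_T(A,B)$ is cyclic, because multiplication by an integer prime to $m$ is an automorphism of $B$ and of $A^*$. We have shown that $\delta_T^{\rm av}=0$. Hence $\delta_T=0$.
\end{proof}

\begin{theorem}\label{thm:matched}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $\varphi$ is mirror symmetric for all matched $\pi$-pairs.
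\item[\rm(ii)] $\varphi$ is mirror symmetric for all matched $\pi$-pairs with non-degenerate $f$.
\item[\rm(iii)] $\varphi$ satisfies the little group rule.
\item[\rm(iv)] $\varphi(\Gamma)=\omega(\core(\Gamma\times\mu))$ for a $\QQ$-valued function $\omega$ on the set of isomorphism classes of reduced twisted groups, extended linearly.
\end{itemize}
The function $\omega$ in {\rm(iv)} is unique.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i). Identify $J_0$ with $I_0$ by a matching. For every block one has $I\cap J=\emptyset$. Hence a $T$-essential block satisfies $I\cup J=I_0$, so it is full. By (\ref{eq:full}) and Lemma~\ref{lem:Heis}, all terms on the right hand side of (\ref{eq:defect}) vanish. The implication (i)$\Rightarrow$(ii) is trivial.

\smallskip
(ii)$\Rightarrow$(iii). Fix a $\pi$-number $e\ge2$ and put $m=e^3$. We show by induction on $|S|$ that $\delta_S(u)=0$ for every homomorphism $u:A\to F$ of finite $(\ZZ/m)[S]$-modules with $F$ free. The case $F=0$ is (\ref{eq:little}).

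The non-degenerate polynomials
$$
h_{-1}=x^m,\qquad h_{1}=x^{e+1}y+y^{e^2-e+1}x
$$
both have the symmetry group $\ZZ/m$. Let $r>0$ be even and let $\varepsilon\in\{\pm1\}^r$ satisfy $\varepsilon_1\cdots\varepsilon_r=1$. Let $f$ be the sum, in disjoint sets of variables, of copies of $h_{\varepsilon_k}$ indexed by $(k,s)\in\{1,\dots,r\}\times S$. The group $S$ permutes the copies freely and all the numbers $n_T$ are even. Independently of $\varepsilon$, one has $G_f=F_1\oplus\dots\oplus F_r$ with free modules $F_k$ of rank one. Every submodule $G\subset G_f$ gives a matched $\pi$-pair.

In a full block, $J$ consists of the monomials of a set of copies, and $G_f/K$ is the product of the symmetry groups of these copies. It is free over $(\ZZ/m)[T']$ for any $T'$ which preserves the block. By induction, only the terms with $T'=T=S$ remain in (\ref{eq:defect}). Thus
$$
\sum_{R\subset\{1,\dots,r\}}\Bigl(\prod_{k\in R}\varepsilon_k\Bigr)\,\delta_S(G\to F_R)=0,\qquad F_R=\bigoplus_{k\in R}F_k,
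$$
where the maps are the projections. On the group of admissible $\varepsilon$, two distinct subsets $R$ define the same character only if they are complementary. Therefore
$$
\delta_S(G\to F_R)+\delta_S(G\to F_{\overline R})=0
$$
for all $G$ and $R$. Given $u$, choose an embedding $\iota:A\to F'$ into a non-zero free module whose rank has the same parity as that of $F$. The submodule $(\iota,\iota)(A)\subset F'\oplus F'$ gives $2\delta_S(\iota)=0$. The submodule $(\iota,u)(A)\subset F'\oplus F$ then gives $\delta_S(u)=0$.

\smallskip
(iv)$\Rightarrow$(iii). Let $[H,c]$ denote the class of the twisted group defined by $c\in H^2(H,\mu)$. For an $H$-module $A$ which is a finite $\pi$-group and for $c\in H^2(H,A)$, let $\Gamma_c$ be the corresponding extension of $H$ by $A$. The complements to $\mu$ in $A\times\mu$ are the groups $\{(a,\alpha(a)^{-1})\}$ with $\alpha\in A^*$. Hence
\begin{equation}\label{eq:redGamma}
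\red_{A\times\mu}(\Gamma_c\times\mu)=\sum_{[\alpha]\in A^*/H}[H_\alpha,\alpha c].
\end{equation}
For $c=0$ this implies (\ref{eq:little}).

\smallskip
(iii)$\Rightarrow$(iv). {\em Step 1.} Let the $\pi$-number $m$ annihilate $A$, and let $\mu_m\subset\mu$ be the subgroup of order $m$. Regard $\alpha c$ as an element of $H^2(H_\alpha,\mu_m)$. We claim that
\begin{equation}\label{eq:star}
\sum_{k\in\ZZ/m}\varphi(\Gamma_{kc})=\sum_{[\alpha]\in A^*/H}\varphi(\Gamma_{\alpha c}).
\end{equation}
Identify $\mu_m$ with $\ZZ/m$ and embed $A$ into a finite free $(\ZZ/m)[H]$-module $F$. Since $H^2(H,F)=0$, the class $c$ is represented by $\beta(g)+g\beta(h)-\beta(gh)$ for a map $\beta:H\to F$. Let $H$ act on $B=F/A\oplus\ZZ/m$ by $g(y,k)=(gy+k\beta(g),k)$, and define $u:F\to B$ by $u(y)=(y,0)$.

The points $(0,k)$ represent the orbits of $F\rtimes H$ on $B$. The isotropy group of $(0,k)$ is $\{(x,g):x+k\beta(g)\in A\}\cong\Gamma_{-kc}$. So $\varphi_H(u)$ is the left hand side of (\ref{eq:star}).

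The homomorphism $u^*$ has cokernel $A^*$ and kernel $\ZZ/m$. So the orbits of $B^*\rtimes H$ on $F^*$ correspond to the elements of $A^*/H$. If $\xi\in F^*$ restricts to $\alpha$, its isotropy group is a central extension of $H_\alpha$ by $\ZZ/m$. For $(x,g)$ in the isotropy group of $(0,1)$ with $g\in H_\alpha$, define $\eta_{x,g}\in B^*$ by
$$
\eta_{x,g}(y,k)=\xi(y)-\xi(g^{-1}(y+kx)).
$$
The element $(\eta_{x,g},g)$ fixes $\xi$. Since $g^{-1}(y,k)=(g^{-1}(y+kx),k)$, one has $\eta_{x,g}+g\eta_{x',h}=\eta_{x+gx',gh}$. Thus $(x,g)\mapsto(\eta_{x,g},g)$ is a morphism of extensions of $H_\alpha$, and it is equal to $-\alpha$ on $A$. So the isotropy group of $\xi$ is $\Gamma_{\alpha c}$, and $\varphi_H(u^*)$ is the right hand side of (\ref{eq:star}). The claim follows from Lemma~\ref{lem:Heis}.

{\em Step 2.} For $c\in H^2(H,\mu_m)$ put $\Omega(c)=\varphi(\Gamma_c)/m$. This function is cyclic. Let $m_0$ divide $m$ and let $\iota:\mu_{m_0}\to\mu_m$ be the inclusion. For $A=\mu_{m_0}$, Equation~(\ref{eq:star}) says that the cyclic functions $\Omega(c)$ and $\Omega(\iota c)$ on $H^2(H,\mu_{m_0})$ have the same averages. So they coincide, and $\Omega$ is a well-defined cyclic function on $H^2(H,\mu)=\varinjlim H^2(H,\mu_m)$.

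Write $\Omega=\omega^{\rm av}$ with $\omega$ cyclic. An automorphism of $\mu$ preserves every cyclic subgroup of $H^2(H,\mu)$. Hence $\omega$ is a function on the set of isomorphism classes of all twisted groups. For arbitrary $A$, Equation~(\ref{eq:star}) now says that the cyclic functions $\varphi(\Gamma_c)$ and $\sum_{[\alpha]}\omega[H_\alpha,\alpha c]$ on $H^2(H,A)$ have the same averages. By (\ref{eq:redGamma}) we obtain
\begin{equation}\label{eq:phiomega}
\varphi(\Gamma)=\omega(\red_{A\times\mu}(\Gamma\times\mu))
\end{equation}
for every abelian normal $\pi$-subgroup $A$ of a finite group $\Gamma$. In particular, $\varphi(\Gamma)=\omega(\Gamma\times\mu)$.

{\em Step 3.} It remains to show that $\omega(\red_A\hH)=\omega(\hH)$ for all $\hH$ and $A$, since then $\omega=\omega\circ\core$. Choose a finite subgroup $\Gamma\subset\hH$ with $\Gamma\mu=\hH$, and put $Z=\Gamma\cap\mu$ and $A_0=\Gamma\cap A$. For $\zeta\in Z^*$, let $\hH^\zeta=(\Gamma\times\mu)/\{(z,\zeta(z)^{-1}):z\in Z\}$ and let $A^\zeta$ be the image of $A_0\times\mu$ in it. The function
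$$
\theta(\zeta)=\omega(\hH^\zeta)-\omega(\red_{A^\zeta}\hH^\zeta)
$$
on $Z^*$ is cyclic. Apply (\ref{eq:phiomega}) to the group $\Gamma/\ker\zeta$, once with the subgroup $Z/\ker\zeta$ and once with $A_0/\ker\zeta$. By transitivity, this gives $\theta^{\rm av}(\zeta)=0$. Hence $\theta=0$. For the inclusion $\zeta:Z\to\mu$ this is the required equality.

Finally, suppose that $\omega$ satisfies (iv). Then the sum of $\omega(\core\hH^{\zeta'})$ over $\zeta'\in\langle\zeta\rangle$ is equal to $\varphi(\Gamma/\ker\zeta)$. By the averaging principle, $\varphi$ determines $\omega$.
\end{proof}

\begin{remark}
For every non-abelian simple group $\Gamma$, the twisted group $\Gamma\times\mu$ is reduced. So the space of solutions has infinite dimension for each $\pi$. Different functions give different invariants of non-degenerate pairs. Indeed, let $S$ be a group of minimal order with $\varphi(S)\ne0$, let $\ell\in\pi$, and let $S$ permute the variables of $f=\sum x_i^\ell$ with two free orbits. Then $\ochi_\varphi(V_f,S)=-(\ell-1)^2\varphi(S)\neq0$.
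\end{remark}

\begin{example}
An irreducible character $\psi$ of $\Gamma=A\rtimes T$ corresponds to an orbit $[\alpha]$ and an irreducible character $\psi_0$ of $T_\alpha$, and $|\Gamma|/\psi(1)=|A|\,|T_\alpha|/\psi_0(1)$. Hence the number of irreducible characters $\psi$ for which $|\Gamma|/\psi(1)$ has a prescribed $\pi'$-part satisfies the little group rule. This splits the orbifold Euler characteristic into summands, each of which is mirror symmetric for all matched $\pi$-pairs.
\end{example}

\section{Higher order Euler characteristics for invertible polynomials}
Put $\ZZ_\pi=\prod_{\ell\in\pi}\ZZ_\ell$, where $\ZZ_\ell$ is the ring of $\ell$-adic integers.

\begin{definition}
A finitely generated profinite group $\Pi$ is {\em $\pi$-toral} if it has a closed normal pro-$\pi'$ subgroup $P$ with $\Pi/P\cong\ZZ_\pi^2$.
\end{definition}

For a homomorphism $\rho:\Pi\to S$ put
$$
\ochi_\rho(f,G)=\frac1{|G|}\sum_{\widehat\rho}\bigl(\chi(V_f^{\widehat\rho(\Pi)})-1\bigr),
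$$
where $\widehat\rho$ runs over the lifts of $\rho$ to $G\rtimes S$. Then $\ochi_\Pi(V_f,G\rtimes S)=\frac1{|S|}\sum_\rho\ochi_\rho(f,G)$.

The next proposition does not require the parity condition. Its proof rests on Poincar\'e duality for $\ZZ^2$. For commuting pairs of automorphisms of dual tori, a statement of this kind was proved by M.~Thaddeus \cite{Thaddeus}. For the analogous duality of finite gauge theories see \cite{FT}.

\begin{proposition}\label{prop:rho}
Let $\Pi$ be $\pi$-toral, let $|\det E|$ be a $\pi$-number, and let $T$ be the image of $\rho:\Pi\to S$. Then $\ochi_\rho(\wf,\wG)=(-1)^{n_T}\,\ochi_\rho(f,G)$.
\end{proposition}

\begin{proof}
Fix a $T$-essential block $(I,J)$ and put $Z=\frac1{|G|}\sum_{\widehat\rho}|D^{\widehat\rho(\Pi)}|$. By Proposition~\ref{prop:fixed}, it suffices to show that $Z$ is equal to the corresponding number $\widetilde Z$ for the dual pair.

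The matrix $E$ defines an isogeny $((\CC^*)^{I_0})^T\to((\CC^*)^{J_0})^T$ with kernel $G_f^T$. Since $(I,J)$ is $T$-essential, this isogeny is block triangular with square diagonal blocks. So $G_f^T\to D^T$ is surjective, and $D^T$ is a $\pi$-group. If $x\in D^{\widehat\rho(\Pi)}$, then $x^{|G|}\in D^T$. Hence all these fixed points lie in $D_\pi=D\cap\mu^{\overline I}$.

Let $C$ be the complex $[G\to D_\pi]$ in degrees $-1,0$. The lifts $\widehat\rho$ correspond to the continuous $1$-cocycles $\Pi\to G$. In the total complex of continuous cochains with values in $C$, the cocycles of degree $0$ correspond to the pairs $(\widehat\rho,x)$ with $x\in D^{\widehat\rho(\Pi)}$. The cochains of degree $-1$ form the group $G$. Therefore
$$
Z=|H^0(\Pi,C)|\,/\,|H^{-1}(\Pi,C)|.
$$
The argument for (b) in Section~\ref{sec:fixed}, with $\mu$ in place of $\CC^*$, shows that $C$ is quasi-isomorphic to $L\otimes\mu$. One has $\mu\cong\QQ/R$, where $R$ is the ring of rational numbers with denominators prime to $\pi$.

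Let $\sigma,\tau$ be a basis of $\Pi/P$. Taking $P$-invariants is exact on discrete $\pi$-torsion $\Pi$-modules $M$. The cohomology $H^*(\Pi,M)$ is therefore that of the Koszul complex $M^P\to(M^P)^2\to M^P$ of the operators $\sigma-1$, $\tau-1$. Let $e\in R[T]$ be the averaging idempotent of the $\pi'$-group $\rho(P)$, and let $\calK$ be the total Koszul complex of $e(L\otimes R)$. It consists of free $R$-modules of finite rank in degrees $-1,\dots,3$, and $H^i(\Pi,C)=H^i(\calK\otimes\QQ/R)$.

The complex $L\otimes\QQ$ has cohomology only in degree $0$. This cohomology has no $T$-invariants, because the block is $T$-essential. So $\sigma$ and $\tau$ act on its $P$-invariant part as commuting operators of finite order without a common non-zero fixed vector. It follows that $\calK\otimes\QQ$ is acyclic. Thus the orders $h^i=|H^i(\calK)|$ are finite, $h^{-1}=1$, and $H^i(\Pi,C)\cong H^{i+1}(\calK)$. This gives $Z=h^1/h^0$.

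For the dual pair we use $L^\vee$ and the basis $\sigma^{-1},\tau^{-1}$. By the self-duality of the Koszul complex, the resulting complex is the dual of $\calK$, with $\Hom(\calK^{2-i},R)$ in degree $i$. Its $i$-th cohomology group is $\operatorname{Ext}^1_R(H^{3-i}(\calK),R)$, which has order $h^{3-i}$. Hence $\widetilde Z=h^2/h^3$.

It remains to show that $h^0h^2=h^1h^3$. The alternating product of the orders of the cohomology groups is multiplicative in exact sequences. So it suffices to show that this product is $1$ for the Koszul complex of each cohomology module $M$ of $e(L\otimes R)$. Filtering $M$, we may assume that either $M$ is finite, or $M$ is torsion free and $M\otimes\QQ$ is a non-trivial irreducible representation of $\langle\sigma,\tau\rangle$. In the first case the product is $|M|\,|M|^{-2}|M|=1$. In the second case one of the operators, say $\sigma-1$, is injective with finite cokernel $M'$. The Koszul complex is then quasi-isomorphic to the two-term complex $\tau-1:M'\to M'$, and the product is again $1$.
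\end{proof}

\begin{theorem}\label{thm:Pi}
If $\Pi$ is $\pi$-toral, then for every $\pi$-pair one has
$$
\ochi_\Pi(V_{\wf},\wG\rtimes S)=(-1)^n\,\ochi_\Pi(V_f,G\rtimes S).
$$
Conversely, if a finitely generated profinite group $\Pi$ satisfies this equation for all matched $\pi$-pairs with non-degenerate $f$, then it is $\pi$-toral.
\end{theorem}

\begin{proof}
The first statement follows from Proposition~\ref{prop:rho} and the parity condition.

For the converse, $\varphi_\Pi$ satisfies the little group rule by Theorem~\ref{thm:matched}. Let $A_\rho$ be the $T$-module $A$ regarded as a $\Pi$-module through $\rho$. The rule reads
$$
\sum_{\rho:\Pi\to T}\frac{|Z^1(\Pi,A_\rho)|}{|A|}=\sum_{\rho:\Pi\to T}|(A^*)^{\rho(\Pi)}|.
$$
Since it also holds for all subgroups of $T$, we may restrict both sums to surjective $\rho$. Each term on the right is then the order $a$ of the group of coinvariants $A_T$. Applying this to $A$ and to $A\oplus A$, we see that the terms on the left have mean $a$ and mean square $a^2$. So all of them are equal to $a$. In other words,
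$$
|H^1(\Pi,A)|=|A^\Pi|\cdot|A_\Pi|
$$
for every $\Pi$-module $A$ which is a finite $\pi$-group.

Take $A=(\ZZ/m)[\Pi/U]$ for an open subgroup $U$ and a $\pi$-number $m$. Shapiro's lemma gives $|\Hom(U,\ZZ/m)|=m^2$. So, for $\ell\in\pi$, the maximal abelian pro-$\ell$ quotient $U(\ell)$ of $U$ is isomorphic to $\ZZ_\ell^2$. The map $U(\ell)\to\Pi(\ell)$ has an image of finite index and is therefore injective.

Let $x$ lie in the kernel $P_\ell$ of $\Pi\to\Pi(\ell)$, let $V$ be an open normal subgroup, and put $U=V\langle x\rangle$. Then $x$ is trivial in $U(\ell)$, so the order of the cyclic group $U/V$ is prime to $\ell$. Thus $P_\ell$ has order prime to $\ell$. The group $P=\bigcap_{\ell\in\pi}P_\ell$ is pro-$\pi'$, and $\Pi/P\cong\ZZ_\pi^2$.
\end{proof}

\begin{example}
For $k\ge1$ the group $\widehat{\ZZ}^2\times\ZZ_{\pi'}^{k-1}$ is $\pi$-toral. So one obtains a mirror symmetric invariant of order $k$ by summing over the commuting tuples $(g_0,\dots,g_k)$ in which the orders of $g_2,\dots,g_k$ are prime to $\det E$. The unrestricted Euler characteristic of order $k$ is mirror symmetric for all $\pi$-pairs only if $k=1$.
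\end{example}

\begin{remark}
The parity condition cannot be weakened in these theorems, if they are to hold for all $\pi$. Suppose that $n_T\not\equiv n\bmod2$ for some $T\subset S$. Take a prime $\ell$ which does not divide $|S|$, and let $\pi=\{\ell\}$, $\Pi=T\times\ZZ_\ell^2$, $f=\sum x_i^\ell$ and $G=\{1\}$. If $\rho(\Pi)$ has $r(\rho)$ orbits on the variables, then $\ochi_\rho(f,G)=-(1-\ell)^{r(\rho)}$. By Proposition~\ref{prop:rho},
$$
\ochi_\Pi(V_{\wf},\wG\rtimes S)-(-1)^n\ochi_\Pi(V_f,S)
=-\frac1{|S|}\sum_\rho(\ell-1)^{r(\rho)}\bigl(1-(-1)^{n+r(\rho)}\bigr)<0.
$$
\end{remark}

\section{Generalized Euler characteristics for all invertible polynomials}
Let $\calC$ be the class of finite groups $P\rtimes B$, where $P$ is a $\pi'$-group and $B$ is an abelian $\pi$-group with at most two generators. By the Schur--Zassenhaus theorem, it contains every extension of such a $B$ by such a $P$. So it is closed under taking subgroups.

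We call $H=P\rtimes B\in\calC$ {\em basic} if $B$ acts faithfully on $P$, that is, if $H$ has no non-trivial normal $\pi$-subgroup. For a basic group $H$ choose a surjection $\ZZ_\pi^2\to B$, form the $\pi$-toral group $\Pi_H=P\rtimes\ZZ_\pi^2$, and put
$$
\psi_H(\Gamma)=\frac1{|\Gamma|}\,\bigl|\{\rho:\Pi_H\to\Gamma\ :\ \rho\mbox{ is injective on }P\}\bigr|.
$$
The kernel of such a $\rho$ is a normal pro-$\pi$ subgroup, so its image in $H$ is trivial. Hence $\psi_H(\Gamma)=0$ unless $H$ is a subquotient of $\Gamma$, whereas $\psi_H(H)\ne0$. It follows that every sum $\sum_Ha_H\psi_H$ over the isomorphism classes of basic groups, with $a_H\in\QQ$, is a well-defined function. Exactly one such sum takes prescribed values on the basic groups.

The example in Section~\ref{sec:fixed} suggests that the degenerate polynomials impose new conditions through dual tori. The following lemma provides enough of them.

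\begin{lemma}\label{lem:lattice}
Let $H$ be a finite group which is not in $\calC$. Then there are a prime $\ell\in\pi$, an $H$-lattice $\Lambda$, and finite $H$-sets $X$ and $Y$ such that
$$
\Lambda^H=0,\qquad|\Lambda_H|\ne|(\Lambda^\vee)_H|,\qquad(\Lambda\oplus\ZZ^X)[1/\ell]\cong\ZZ^Y[1/\ell].
$$
\end{lemma}

\begin{proof}
These properties are preserved by inflation and by induction. So we may replace $H$ by a subquotient.

Suppose first that, for some $\ell\in\pi$, there are an $\ell$-subgroup $Q$ and an element $g$ of order prime to $\ell$ which normalizes $Q$ such that $H_1=Q\rtimes\langle g\rangle$ is non-abelian. Let $Y=H_1/\langle g\rangle=Q$, let $X$ be a point, and let $\Lambda\subset\ZZ^Y=\ZZ[Q]$ be the augmentation ideal. Then $\Lambda^\vee=\ZZ^Y/\ZZ$ has the coinvariants $\ZZ/|Q|$. The coinvariants of $\Lambda$ are $(\Lambda/\Lambda^2)_{\langle g\rangle}=Q/[Q,H_1]$, a group of order less than $|Q|$.

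If there are no such subgroups, then for each $\ell\in\pi$ a Sylow $\ell$-subgroup is central in its normalizer. By Burnside's theorem it has a normal complement. The intersection of these complements is a normal $\pi'$-subgroup with an abelian $\pi$-group as quotient. Since $H\notin\calC$, the group $H$ has a quotient $(\ZZ/\ell)^3$ with $\ell\in\pi$.

Let $\zeta$ be a primitive $\ell$-th root of unity, $\mathcal O=\ZZ[\zeta]$ and $\mathfrak p=(1-\zeta)$. Let the $k$-th generator of $(\ZZ/\ell)^3$ multiply the $k$-th coordinate of $\mathcal O^3$ by $\zeta$. Let $Y$ consist of the three corresponding orbits of length $\ell$, let $X$ consist of three points, and put
$$
\Lambda=\{(a,b,c)\in\mathcal O^3:a+b+c\in\mathfrak p\}.
$$
The different of $\mathcal O$ is principal, so the Hermitian trace form gives
$$
\Lambda^\vee\cong\{(a,b,c)\in\mathcal O^3:a\equiv b\equiv c\bmod\mathfrak p\}.
$$
Both lattices project onto each factor $\mathcal O$. Hence their coinvariants are their quotients by $\mathfrak p\oplus\mathfrak p\oplus\mathfrak p$. These have the orders $\ell^2$ and $\ell$.
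\end{proof}

\begin{theorem}\label{thm:all}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $\varphi$ is mirror symmetric for all $\pi$-pairs.
\item[\rm(ii)] $\varphi$ is mirror symmetric for all $\pi$-pairs such that $f$ and $\wf$ have positive weights.
\item[\rm(iii)] $\varphi$ satisfies the little group rule, and $w_\varphi$ vanishes outside $\calC$.
\item[\rm(iv)] $\varphi=\sum_Ha_H\psi_H$ with $a_H\in\QQ$, where $H$ runs over the isomorphism classes of basic groups.
\end{itemize}
\end{theorem}

\begin{proof}
Since $G$ is a $\pi$-group, a homomorphism $\Pi_H\to G\rtimes S$ is injective on $P$ if and only if its projection to $S$ is. So Proposition~\ref{prop:rho} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. The polynomials used in the proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:matched} are their own transposes and have positive weights. Hence (ii) implies the little group rule. The M\"obius transform of $\psi_H$ is supported on the finite quotients of $\Pi_H$, which lie in $\calC$. Thus (iv)$\Rightarrow$(iii).

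Now assume (ii) or (iii). After subtracting a sum $\sum a_H\psi_H$, we may assume that $\varphi$ vanishes on the basic groups. We have to show that $\varphi=0$.

Let $H=P\rtimes B\in\calC$ and let $Z\subset B$ be the kernel of the action on $P$. Then $Z$ is central in $H$, the group $H/Z$ is basic, and every character of $Z$ extends to a homomorphism $H\to\mu$. Hence $\red_{Z\times\mu}(H\times\mu)=|Z|\,[H/Z\times\mu]$. By Theorem~\ref{thm:matched}, $\varphi(H)=|Z|\,\varphi(H/Z)=0$. So $\varphi$ and $w_\varphi$ vanish on $\calC$. In the case (iii) this gives $\varphi=0$.

In the case (ii), suppose that $H$ is a group of minimal order with $\varphi(H)\ne0$. Then $H\notin\calC$. We construct a $\pi$-pair with $S=H$ for which $\varphi$ is not mirror symmetric.

\smallskip
{\em The pair.} Take $\ell$, $\Lambda$, $X$, $Y$ from Lemma~\ref{lem:lattice}. Adding the same $H$-set to $X$ and $Y$, we may assume that both contain a free orbit and a fixed point. Put $W=X\sqcup Y$ and
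$$
N_0=\ZZ^X\oplus\Lambda\oplus\ZZ^{X\sqcup W}.
$$
By an $\ell$-basis of a lattice we mean an $H$-equivariant family of its vectors which is a basis after inverting $\ell$. Choose four families of vectors in $N_0$ and $N_0^\vee$:
\begin{itemize}
\item $(v_i)_{i\in I}$, the standard basis of $\ZZ^X$;
\item $(v_i)_{i\in I'}$, an $\ell$-basis of $\Lambda\oplus\ZZ^{X\sqcup W}$ indexed by $Y\sqcup W$;
\item $(\lambda_j)_{j\in J}$, the standard basis of $(\ZZ^{X\sqcup W})^\vee$;
\item $(\lambda_j)_{j\in J'}$, an $\ell$-basis of $(\ZZ^X\oplus\Lambda)^\vee$ indexed by $Y$.
\end{itemize}
Add one $H$-invariant member to each family so that the family satisfies a linear relation with positive integer coefficients whose sum is a power of $\ell$. (One can take all coefficients equal to $1$, except the one at an old fixed index.) We keep the names $I,I',J,J'$ for the enlarged index sets and put $I_0=I\sqcup I'$, $J_0=J\sqcup J'$.

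Let $N=N_0\oplus\ZZ^2$, with the trivial action on $\ZZ^2$, and let $c$ be a power of $\ell$. Define vectors in $N$ and $N^\vee$ by
\begin{align*}
\widehat v_i&=(v_i;c,0)\quad(i\in I),&\widehat v_i&=(v_i;0,c)\quad(i\in I'),\\
\widehat\lambda_j&=(\lambda_j;0,\ell)\quad(j\in J),&\widehat\lambda_j&=(\lambda_j;\ell,1)\quad(j\in J'),
\end{align*}
and put $E_{ji}=\widehat\lambda_j(\widehat v_i)$. Then $E_{ji}=0$ for $j\in J$, $i\in I$. For large $c$ all the other entries are positive.

The four relations show that $(\widehat v_i)$ and $(\widehat\lambda_j)$ are $\ell$-bases of $N$ and $N^\vee$. So $|\det E|$ is a power of $\ell$, and we have inclusions $\ZZ^{I_0}\subset N\subset\ZZ^{J_0}$. They define $f$ and $G$. The $H$-set $I_0$ consists of two copies of $W$ and two points. So the action is faithful and the parity condition holds.

The relations also show that $(0;(\ell-1)/\ell^2,1/\ell)$ is a combination of all the $\widehat v_i$ with positive coefficients. Each $\widehat\lambda_j$ takes the value $1$ on this vector, so the coefficients are the weights of $f$. In the same way, $(0;1/c,1/c)$ is a combination of all the $\widehat\lambda_j$ with positive coefficients, and these are the weights of $\wf$.

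\smallskip
{\em The two sides.} Every block is contained in one of the $H$-invariant blocks $(I_0,\emptyset)$, $(\emptyset,J_0)$, $(I,J)$. So only these three can occur in (\ref{eq:defect}). The first two are full and contribute nothing, by Lemma~\ref{lem:Heis}.

For the third one, write $N=N_1\oplus\Lambda\oplus N_2$ with $N_1=\ZZ^X\oplus\ZZ(0;1,0)$ and $N_2=\ZZ^{X\sqcup W}\oplus\ZZ(0;0,1)$. The complex $L$ is the direct sum of $\Lambda$ and of two inclusions $\ZZ^I\to N_1$ and $N_2\to\ZZ^J$ of finite index. As $\Lambda^H=0$, the block is $H$-essential. Let $A_1$ and $A_2$ be the kernels of the corresponding isogenies of tori. Then
$$
D'=(N_1\otimes\CC^*)\times(\Lambda\otimes\CC^*)\times A_2,
$$
and $(\CC^*)^I$ acts only on the first factor, transitively and with kernel $A_1$. Let $T\subset H$ and $F=A_1^*\times A_2$. By (a) in Section~\ref{sec:fixed} and the little group rule, applied to the isotropy group of each point, we get
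$$
\chi_\varphi(D,G\rtimes T)=\chi_\varphi((\Lambda\otimes\CC^*)\times A_2,\,A_1\rtimes T)=\chi_\varphi((\Lambda\otimes\CC^*)\times F,\,T).
$$
For the dual pair, $(A_1,\Lambda,A_2)$ is replaced by $(A_2^*,\Lambda^\vee,A_1^*)$, and $F$ stays the same. Since $\varphi$ vanishes on the proper subgroups of $H$, one has $\delta_T(I,J)=0$ for $T\ne H$. The group $(\Lambda\otimes\CC^*)^H$ is dual to $(\Lambda^\vee)_H$, so
$$
\delta_H(I,J)=\varphi(H)\,|F^H|\,\bigl(|(\Lambda^\vee)_H|-|\Lambda_H|\bigr)\ne0.
$$
The right hand side of (\ref{eq:defect}) is equal to $\pm\delta_H(I,J)$. This contradicts (ii).
\end{proof}

If $\pi$ consists of all primes, the trivial group is the only basic one. This gives a converse to the theorem of \cite{EG-MMJ} and to its non-abelian analogue.

\begin{corollary}
The function $\varphi$ is mirror symmetric for all pairs $(f,G\rtimes S)$ satisfying the parity condition if and only if $\chi_\varphi$ is a multiple of the orbifold Euler characteristic.
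\end{corollary}

Now let $p$ be a prime and let $\pi$ consist of all the other primes. Let $z(\Gamma)$ be the number of irreducible characters $\psi$ of defect zero, that is, with $|\Gamma|/\psi(1)$ prime to $p$. By the example after Theorem~\ref{thm:matched}, the function $z$ satisfies the little group rule. So it is mirror symmetric for all matched $\pi$-pairs.

Let $l(\Gamma)$ be the number of conjugacy classes of elements of order prime to $p$. Put $W(\Gamma)=\sum_{[Q]}z(N_\Gamma(Q)/Q)$, where the sum runs over the conjugacy classes of $p$-subgroups. Alperin's weight conjecture \cite{Alperin}, in the form without blocks, states that $l=W$. J.~Th\'evenaz \cite{Th1,Th2} reformulated it in terms of locally determined functions and in terms of the equivariant K-theory of the complex of $p$-subgroups. Theorem~\ref{thm:all} leads to another form.

\begin{corollary}
The function $z$ is mirror symmetric for all pairs with $p\nmid\det E$ satisfying the parity condition if and only if $l(\Gamma)=W(\Gamma)$ for all finite groups $\Gamma$.
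\end{corollary}

\begin{proof}
By Theorem~\ref{thm:all}, the first condition means that $w_z$ vanishes outside $\calC$. One has $|\Gamma|\,W(\Gamma)=\sum_Q|N_\Gamma(Q)|\,z(N_\Gamma(Q)/Q)$, summed over all $p$-subgroups. Hence
$$
w_W(H)=\sum_Q|Q|\,w_z(H/Q),
$$
where $Q$ runs over the normal $p$-subgroups of $H$. Here $H/Q\in\calC$ if and only if $H\in\calC$. By induction on $|H|$, the function $w_z$ vanishes outside $\calC$ if and only if $w_W$ does.

The function $l=\varphi_{\widehat{\ZZ}\times\ZZ_\pi}$ has a M\"obius transform which vanishes outside $\calC$. For $H=P\rtimes B\in\calC$ one has $l(H)=|B|=W(H)$. Indeed, for $Q\ne P$ the group $N_H(Q)/Q$ has a non-trivial normal $p$-subgroup and hence no character of defect zero. So $w_l=w_W$ on $\calC$. Therefore $l=W$ if and only if $w_W$ vanishes outside $\calC$.
\end{proof}

A proof of Alperin's conjecture has recently been announced in \cite{AWC}. It is not used here.

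\end{document}
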